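\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[square,numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\N{\mathcal{N}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\sP{\mathsf{P}}
\def\sU{\mathsf{U}}
\def\sW{\mathsf{W}}
\def\sX{\mathsf{X}}
\def\X{\mathbf{X}}
\def\M{\mathbf{M}}
\def\I{\mathbf{I}}
\def\bG{\mathbf{G}}
\def\bN{\mathbf{N}}
\def\x{\mathbf{x}}
\def\z{\mathbf{z}}
\def\e{\mathbf{e}}
\def\f{\mathbf{f}}
\def\g{\mathbf{g}}
\def\bp{\mathbf{p}}
\def\br{\mathbf{r}}
\def\bs{\mathbf{s}}
\def\bv{\mathbf{v}}
\def\btheta{\boldsymbol{\theta}}
\def\boldeta{\boldsymbol{\eta}}
\def\bxi{\boldsymbol{\xi}}
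\def\balpha{\boldsymbol{\alpha}}
\def\bbeta{\boldsymbol{\beta}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\op{\mathrm{op}}
\def\lto{\rightsquigarrow}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Gradient descent with spectral initialization in single index models:\\ a short proof of the precise asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Shen proved that spectrally initialized gradient descent in a single index model is described, under proportional asymptotics, by a system of dynamical mean field equations. They also proved that if the iterates stay in a region of strong convexity, this system is asymptotically time translation invariant and converges exponentially to a fixed point. We give short proofs of both theorems under the original assumptions. The design matrix is replaced by one bounded operator between two $L^2$ spaces. The spectral initialization becomes an explicit eigenvector, the mean field system becomes ordinary gradient descent, and the response functions are read off from the linearized iteration applied to a single Gaussian variable. Their decay then follows from an operator norm bound. No auxiliary mean field system and no cavity analysis of the dynamics is needed.
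\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In a single index model, a signal $\btheta^*\in\R^d$ is observed through
\begin{equation}\label{eq:model}
y_i=\varphi(\x_i^\top\btheta^*,z_i),\qquad i=1,\ldots,n,
\end{equation}
where the $\x_i$ are the rows of a random matrix $\X$ and the $z_i$ are noise variables. A standard estimator takes the top eigenvector of a reweighted covariance matrix and refines it by gradient descent on an empirical risk, which need not be convex.

When $n\asymp d$ and the starting point is independent of $\X$, gradient descent is described by dynamical mean field theory (DMFT) \cite{CCM}. Chen and Shen \cite{CS} proved two theorems for the spectral starting point. The first \cite[Theorem 2.7]{CS} identifies the DMFT limit. The second \cite[Theorem 2.14]{CS} assumes that the iterates enter and remain in a region of strong convexity. It shows that the DMFT system forgets its past at an exponential rate and converges to a fixed point, which describes the limit of the algorithm.

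The proofs in \cite{CS} are long. For the first theorem, gradient descent is rewritten as a spectrally initialized approximate message passing (AMP) algorithm, which is in turn approximated by a two-stage AMP algorithm. For the second, the initialization is replaced by finitely many power iterations, and a further DMFT system is derived for this dynamic. Its responses are matched with normalized traces by cavity arguments over rows and columns. The number of power iterations is then sent to infinity in each response.

We prove both theorems from one construction, a bounded operator $\sX$ between two $L^2$ spaces that takes the place of $\X$ in the limit. The argument has three steps.
\begin{itemize}
\item The limit of the spectral estimator is defined by a linear contraction. A direct calculation shows that it is an eigenvector of the limiting operator (Proposition \ref{prop:init}).
\item Gradient descent run with $\sX$ from this eigenvector solves the DMFT equations, by Gaussian integration by parts (Section \ref{subsec:gd}).
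\item The responses are correlations between a Gaussian variable $\xi$ and its image under linearized gradient descent (Lemma \ref{lem:probe}). Strong convexity makes the linearization a contraction, so the responses decay. This lemma is the main new step. It replaces the cavity analysis, the auxiliary DMFT system and the limit in the number of power iterations.
\end{itemize}

The only mean field result that we import is the state evolution of AMP over finitely many steps from an \emph{independent} initialization (Theorem \ref{thm:amp}), which is also the starting point of \cite{CS}. We need an eigenvalue gap as well. It is quoted in \cite{CS} from \cite{LL,MM}, which treat Gaussian designs. Since the theorems allow sub-Gaussian designs, we prove the gap in that generality. We also show that the inverses in the fixed point equations exist, which is assumed in \cite{CS}. We do not revisit the application to phase retrieval given there.

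\paragraph{Related Literature}
The reduction of first order methods to AMP is due to \cite{CMW,CCM}, and the use of added noise to avoid degenerate covariances follows \cite{BMN}. Representing a random matrix in the limit by a Gaussian part plus an adjoint part is the ``hat'' and ``dot'' decomposition of Tensor Programs \cite{Yang}, written in operator form by Yang and Littwin \cite{YL}. A Hilbert space lifting of state evolution is also used in \cite{CCPV}. Section \ref{subsec:operator} is a version of these ideas adapted to our assumptions, and we claim no novelty for it.

The contraction in Section \ref{subsec:spectral} is essentially the linear AMP iteration that \cite{MTV,MV} use to approach the spectral estimator. We work directly with its fixed point. Controlling the responses by products of the matrices $\I-\gamma\nabla^2\cL_n(\btheta^t)$ is the idea of \cite{CS}; see \cite{FKLLS} for an earlier study of linear response in Langevin dynamics. Computing a trace with a random test vector is classical \cite{Hutch}, and is combined with a state evolution theorem in \cite{Yang}. Our proof of the gap adapts the barrier method of \cite{BSS} in the random form developed in \cite{SV,CT}.

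Recent work has extended DMFT to stochastic gradient methods \cite{FW,NI} and spectrally initialized AMP to orthogonally invariant designs \cite{ZJVM}. We are not aware of another proof of the two theorems of \cite{CS}.

\paragraph{Paper organization}
Section \ref{sec:main} states the results. Section \ref{sec:dmft} proves the DMFT limit, Section \ref{sec:fixed} derives the fixed point equations, and Section \ref{sec:long} proves long-time convergence. Appendix \ref{sec:gap} establishes the eigenvalue gap.

\paragraph{Notation}
Bold symbols are vectors and matrices whose size grows with $n$, and functions act on them row by row. On both $\R^d$ and $\R^n$ we use the normalized inner product $\langle\f,\f'\rangle=\f^\top\f'/d$ and its norm $\|\cdot\|$. The Euclidean norm is $|\cdot|$. We write $\sP(f_1,\ldots,f_k)$ for a joint law, $\widehat\sP(\f_1,\ldots,\f_k)$ for the empirical law of the rows of $(\f_1,\ldots,\f_k)$, and $W_p$ for the Wasserstein distance. Also $\|f\|_{L^2}^2=\E f^2$ and $\Z_+=\{0,1,\ldots\}$. Adjoints of operators are denoted by $\top$. Constants $C,c>0$ do not depend on $n$ or on time indices.

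\section{Main results}\label{sec:main}

\subsection{Model setup and preliminaries}

All assumptions are those of \cite{CS}.

\begin{assumption}[Model]\label{ass:model}\
\begin{enumerate}
\item $n/d\to\delta\in(0,\infty)$.
\item The signal is deterministic, $|\btheta^*|^2=d$, and $\widehat\sP(\btheta^*)\to\sP(\theta^*)$ in $W_p$ for all $p\ge1$.
\item The variables $\sqrt d\,X_{ij}$ are independent, with mean $0$, variance $1$ and uniformly bounded sub-Gaussian norms.
\item The entries of $\z$ are i.i.d.\ copies of $z$, independent of $\X$. Both $z$ and $\theta^*$ have finite moment generating functions near $0$.
\item The Borel function $\varphi$ is Lipschitz in its first argument, uniformly in the second.
\end{enumerate}
\end{assumption}

Fix a function $\cT_s$ and set $\M_n=\sum_{i=1}^n\cT_s(y_i)\x_i\x_i^\top$. Let $w^*\sim\N(0,1)$ be independent of $z$, let $Z=\cT_s(\varphi(w^*,z))$, and let $\tau$ be the essential supremum of $Z$.

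\begin{assumption}[Pre-processing]\label{ass:spec}
The function $\cT_s$ is Lipschitz, bounded and nonnegative, and $\tau>0$. As $\kappa\downarrow\tau$, both $\E[Z/(\kappa-Z)^2]$ and $\E[Z(w^*)^2/(\kappa-Z)]$ tend to infinity.
\end{assumption}

By continuity, for almost every $z$ we have $\cT_s(\varphi(w,z))\le\tau$ for all $w$. We may therefore replace $\cT_s$ by $\min(\cT_s,\tau)$. For $\kappa>\tau$ put
\[
\phi(\kappa)=\kappa\,\E\Big[\frac{Z(w^*)^2}{\kappa-Z}\Big],\qquad
\psi_\delta(\kappa)=\kappa\Big(\frac1\delta+\E\Big[\frac{Z}{\kappa-Z}\Big]\Big).
\]
Let $\bar\lambda_\delta$ minimize the convex function $\psi_\delta$, and let $\lambda^*_\delta>\tau$ be the unique solution of $\psi_\delta(\max(\kappa,\bar\lambda_\delta))=\phi(\kappa)$; see \cite{LL}. Both theorems concern the regime $\psi_\delta'(\lambda_\delta^*)>0$, in which $\psi_\delta(\lambda^*_\delta)=\phi(\lambda^*_\delta)$. Define
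\[
a=\bigg(\frac{\psi_\delta'(\lambda_\delta^*)}{\psi_\delta'(\lambda_\delta^*)-\phi'(\lambda_\delta^*)}\bigg)^{1/2},\qquad
\cT=\frac{\cT_s}{\lambda^*_\delta-\cT_s},\qquad
T=\cT(\varphi(w^*,z)),\qquad T'=\frac{\partial T}{\partial w^*}.
\]
The variable $T$ is bounded and Lipschitz in $w^*$, so $T'$ exists almost surely and is bounded. It is written $\cT'(y)\varphi'(w^*,z)$ in \cite{CS}.

Let $\btheta^0$ be a top eigenvector of $\M_n$ with $|\btheta^0|^2=d$ and $\langle\btheta^0,\btheta^*\rangle\ge0$. Consider the risk $\cL_n(\btheta)=\sum_i\bar L(\x_i^\top\btheta,y_i)+\frac\lambda2|\btheta|^2$, and let $\ell(x_1,x_2,x_3)=\partial_{x_1}\bar L(x_1,\varphi(x_2,x_3))$. Gradient descent with step size $\gamma>0$ is
\begin{equation}\label{eq:gd}
\btheta^{t+1}=(1-\gamma\lambda)\btheta^t-\gamma\X^\top\ell(\boldeta^t,\boldeta^*,\z),\qquad
\boldeta^t=\X\btheta^t,\quad \boldeta^*=\X\btheta^*.
\end{equation}

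\begin{assumption}[Loss]\label{ass:loss}
The function $\ell$ is $C^2$, and $\partial_1\ell,\partial_2\ell,\partial_3\ell,\partial_{11}\ell,\partial_{12}\ell,\partial_{22}\ell$ are bounded.
\end{assumption}

\subsection{Dynamical mean field approximation}

The DMFT system involves scalar processes $\theta^t$ and $\eta^t$ on two probability spaces. Abbreviate
\[
\ell^t=\ell(\eta^t,w^*,z),\qquad D_t=\partial_1\ell(\eta^t,w^*,z),\qquad B_t=\partial_2\ell(\eta^t,w^*,z).
\]
For a sequence $x=(x^t)_{t\ge0}$, write
\[
\cA_tx=(1-\gamma\lambda)x^t-\gamma\sum_{s=0}^tR_\eta(t,s)x^s-\gamma R_\eta(t,\diamond)x^0 .
\]
The processes satisfy $\theta^0=a\theta^*+u^\diamond$ and
\begin{align}
\eta^t&=w^t-\sum_{s=0}^{t-1}R_\theta(t,s)\ell^s+R_\theta(t,\diamond)\,Tw^0,\label{eq:eta}\\
\theta^{t+1}&=\cA_t\theta+\gamma\Big(u^t-\big(R_\eta(t,*)+R_\eta(t,\diamond\diamond)\big)\theta^*\Big).\label{eq:theta}
\end{align}
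The responses are given by
\begin{equation}\label{eq:Rtheta}
R_\theta(0,s)=\one_{s=\diamond},\qquad R_\theta(t+1,s)=\cA_tR_\theta(\cdot,s)+\gamma\one_{t=s},\qquad s\in\Z_+\cup\{\diamond\},
\end{equation}
and by $R_\eta(t,s)=\delta\,\E[r_\eta(t,s)]$, where
\begin{equation}\label{eq:reta}
r_\eta(t,s)=-D_t\sum_{k=0}^{t-1}R_\theta(t,k)r_\eta(k,s)+
\begin{cases}
D_t\one_{t=s},& s\in\Z_+,\\
B_t,& s=*,\\
D_tR_\theta(t,\diamond)\,T,& s=\diamond,\\
D_tR_\theta(t,\diamond)\,T'w^0,& s=\diamond\diamond.
\end{cases}
\end{equation}
Finally, $(w^*,w^0,w^1,\ldots)$ and $(u^\diamond,u^0,u^1,\ldots)$ are centered Gaussian processes, independent of $z$ and of $\theta^*$ respectively, with
\begin{equation}\label{eq:cov}
\begin{gathered}
\E[w^tw^s]=\E[\theta^t\theta^s]\quad(t,s\in\Z_+\cup\{*\}),\qquad \E[u^tu^s]=\delta\,\E[\ell^t\ell^s]\quad(t,s\in\Z_+),\\
\E[u^tu^\diamond]=-\frac{\delta}{\lambda_\delta^*}\E[\ell^tZ\eta^0],\qquad \E[(u^\diamond)^2]=1-a^2.
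\end{gathered}
\end{equation}
These equations determine all laws recursively, in the order $\theta^0,\eta^0,\theta^1,\eta^1,\ldots$. They are the system of \cite[Section 2.2]{CS}, with the responses extended to all pairs of times. Indeed, \eqref{eq:Rtheta} and \eqref{eq:reta} give $R_\theta(t,s)=0$ for $t\le s$, $r_\eta(t,s)=0$ for $t<s$, and $r_\eta(t,t)=D_t$. The terms involving $r_\eta(t,t)$ and $R_\eta(t,t)$ are written separately in \cite{CS}.

\begin{theorem}[{\cite[Theorem 2.7]{CS}}]\label{thm:dmft}
Let Assumptions \ref{ass:model}--\ref{ass:loss} hold and $\psi'_\delta(\lambda^*_\delta)>0$. For each $m\in\Z_+$, almost surely,
\[
\widehat\sP(\btheta^0,\ldots,\btheta^m,\btheta^*)\overset{W_2}{\to}\sP(\theta^0,\ldots,\theta^m,\theta^*),\qquad
\widehat\sP(\boldeta^0,\ldots,\boldeta^m,\boldeta^*,\z)\overset{W_2}{\to}\sP(\eta^0,\ldots,\eta^m,w^*,z).
\]
\end{theorem}

\subsection{Convergence of the DMFT system}

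The following is \cite[Definition 2.9]{CS}.

\begin{definition}\label{def:tti}
The DMFT system is approximately time translation invariant (TTI) and exponentially converging if the following hold for some $C,c>0$. All limits are as $t\to\infty$.
\begin{enumerate}
\item There are $\theta^\infty,\eta^\infty$ with $\|\theta^t-\theta^\infty\|_{L^2}+\|\eta^t-\eta^\infty\|_{L^2}\le Ce^{-ct}$.
\item There are Gaussian $u^\infty,w^\infty$ with $\|u^t-u^\infty\|_{L^2}+\|w^t-w^\infty\|_{L^2}\le Ce^{-ct}$.
\item For each $s\ge1$, $R_\theta(t+s,t)$ has a limit $R_\theta(s)$ and $r_\eta(t+s,t)$ has an $L^2$ limit $r_\eta(s)$. Also $r_\eta(t,*)$ has an $L^2$ limit $r_\eta^*$.
\item $R_\theta(t,\diamond)$, $R_\eta(t,\diamond)$ and $R_\eta(t,\diamond\diamond)$ tend to $0$.
\item $|R_\theta(t+s,t)|+\|r_\eta(t+s,t)\|_{L^2}\le Ce^{-cs}$ for all $t\ge0$ and $s\ge1$.
\end{enumerate}
\end{definition}

In this situation we define $\ell^\infty,D_\infty,B_\infty$ by evaluating at $\eta^\infty$, and set
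\[
\Gamma^\infty=\E[D_\infty],\qquad R_\theta^\infty=\sum_{s\ge1}R_\theta(s),\qquad R_\eta^\infty=\delta\sum_{s\ge1}\E[r_\eta(s)],\qquad R_\eta^*=\delta\,\E[r_\eta^*].
\]
The next result contains \cite[Proposition 2.11]{CS}. It also shows that condition (3) and most of condition (4) follow from the others.

\begin{proposition}\label{prop:fixed}
Suppose that conditions (1), (2) and (5) of Definition \ref{def:tti} hold and that $R_\theta(t,\diamond)\to0$. Then all five conditions hold. Moreover, $R_\theta^\infty\ne0$, $1+D_\infty R_\theta^\infty\neq0$ almost surely, and
\begin{gather}
0=-(\lambda+\delta\Gamma^\infty+R_\eta^\infty)\theta^\infty-R_\eta^*\theta^*+u^\infty,\qquad
\eta^\infty=-R_\theta^\infty\ell^\infty+w^\infty,\label{eq:fix1}\\
(R_\theta^\infty)^{-1}=\lambda+\delta\Gamma^\infty+R_\eta^\infty,\label{eq:fix2}\\
\delta\Gamma^\infty+R_\eta^\infty=\frac{\delta}{R_\theta^\infty}\E\Big[1-\frac1{1+D_\infty R_\theta^\infty}\Big],\qquad
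R_\eta^*=\delta\,\E\Big[\frac{B_\infty}{1+D_\infty R_\theta^\infty}\Big].\label{eq:fix3}
\end{gather}
Here $u^\infty\sim\N(0,\delta\E[(\ell^\infty)^2])$ is independent of $\theta^*$. The pair $(w^\infty,w^*)$ is centered Gaussian, independent of $z$, and has the same second moments as $(\theta^\infty,\theta^*)$.
\end{proposition}

\begin{assumption}[Benign region]\label{ass:benign}
There are constants $t_0\in\Z_+$, $c_0>0$, $c_1>1$ and convex sets $\cR_n\subset\R^d$ such that, with probability at least $1-n^{-c_1}$, we have $\btheta^t\in\cR_n$ for all $t\ge t_0$ and $\nabla^2\cL_n\succeq c_0\I$ on $\cR_n$.
\end{assumption}

\begin{theorem}[{\cite[Theorem 2.14]{CS}}]\label{thm:long}
Let Assumptions \ref{ass:model}--\ref{ass:loss} and \ref{ass:benign} hold and $\psi'_\delta(\lambda^*_\delta)>0$. Let $\gamma<2/L$, where $L=\lambda+4(1+\sqrt\delta)^2\|\partial_1\ell\|_\infty$. Then the DMFT system satisfies Definition \ref{def:tti}, and its limit solves the fixed point system of Proposition \ref{prop:fixed}. Almost surely, $\btheta^\infty=\lim_{t\to\infty}\btheta^t$ exists for all large $n$, and
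\[
\widehat\sP(\btheta^\infty)\overset{W_2}{\to}\sP(\theta^\infty).
\]
\end{theorem}

\section{Proof of DMFT characterization (Theorem \ref{thm:dmft})}\label{sec:dmft}

We use two bounds on eigenvalues. The first is standard, and the second is known for Gaussian designs \cite{LL,MM}. Appendix \ref{sec:gap} proves both.

\begin{lemma}\label{lem:gap}
Almost surely, $\limsup_n\|\X\|_\op\le1+\sqrt\delta$. For every $\kappa>\tau$, the second largest eigenvalue of $\M_n$ satisfies $\limsup_n\lambda_2(\M_n)\le\delta\psi_\delta(\kappa)$ almost surely.
\end{lemma}

\subsection{The design matrix as an operator}\label{subsec:operator}

Take one probability space generated by independent variables $\theta^*,\xi,(\xi_k)_{k\ge1},(\zeta_k)_{k\ge1}$, and another generated by independent variables $z,(\xi_k')_{k\ge1},(\zeta_k')_{k\ge1}$. All of these except $\theta^*$ and $z$ are standard Gaussian. Let $\cH_\theta$ and $\cH_\eta$ be the two $L^2$ spaces, with inner products
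\[
\langle f,f'\rangle=\E[ff']\ \text{ on }\cH_\theta,\qquad \langle g,g'\rangle=\delta\,\E[gg']\ \text{ on }\cH_\eta.
\]
Both spaces are separable. Choose orthonormal bases $(e_k)$ of $\cH_\theta$ and $(e_k')$ of $\cH_\eta$. Define bounded operators $\sW:\cH_\theta\to\cH_\eta$ and $\sU:\cH_\eta\to\cH_\theta$ by $\sW e_k=\zeta_k'$ and $\sU e_k'=\zeta_k$. Their ranges are centered Gaussian families, independent of $(z,(\xi_k'))$ and of $(\theta^*,\xi,(\xi_k))$ respectively, and
\begin{equation}\label{eq:iso}
\E[\sW f\cdot\sW f']=\langle f,f'\rangle,\qquad \E[\sU g\cdot\sU g']=\langle g,g'\rangle .
\end{equation}
In particular $\sU^\top\sU=I$ and $\sU^\top\theta^*=\sU^\top\xi=0$. Set
\[
\sX=\sW+\sU^\top,\qquad\text{so that}\qquad \sX^\top=\sU+\sW^\top .
\]

The adjoints are computed by Gaussian integration by parts. If $s'$ is independent of the range of $\sW$, and $s$ is independent of the range of $\sU$, then \eqref{eq:iso} gives
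\begin{equation}\label{eq:stein}
\begin{aligned}
\sW^\top G(\sW f_1,\ldots,\sW f_k,s')&=\delta\sum_{j=1}^k\E[\partial_jG]\,f_j,\\
\sU^\top F(\sU g_1,\ldots,\sU g_k,s)&=\sum_{j=1}^k\E[\partial_jF]\,g_j .
\end{aligned}
\end{equation}
It suffices that the function is locally Lipschitz in its Gaussian arguments, is almost surely differentiable at them, and is square integrable together with its gradient. The covariance may be singular, as one sees by writing the arguments as a linear image of a standard Gaussian vector.

The link with $\X$ is AMP state evolution \cite{BM,JM}, in the universal form of \cite[Theorem 2.21]{WZF}. We need only the case of a constant variance profile and Lipschitz functions. The operator norm hypothesis of that theorem holds by Lemma \ref{lem:gap}.

\begin{theorem}[\cite{WZF}]\label{thm:amp}
Let $\X$ satisfy Assumption \ref{ass:model}(1),(3). Let $\bs$ and $\bs'$ be independent of $\X$, with $d$ and $n$ rows respectively and fixed numbers of columns. Suppose that their empirical laws converge almost surely, in every $W_p$, to the laws of vectors $s$ and $s'$ with finite moment generating functions near $0$. For Lipschitz functions $G_k,F_k$, $1\le k\le m$, define recursively
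\[
g_k=G_k(\beta_1,\ldots,\beta_{k-1},s'),\qquad f_k=F_k(\alpha_1,\ldots,\alpha_k,s).
\]
Here $(\alpha_k)$ and $(\beta_k)$ are centered Gaussian, independent of $s$ and $s'$ respectively, with $\E[\alpha_j\alpha_k]=\delta\E[g_jg_k]$ and $\E[\beta_j\beta_k]=\E[f_jf_k]$. Assume that both covariance matrices are nonsingular. Define
\begin{align*}
\g_k&=G_k(\bbeta_1,\ldots,\bbeta_{k-1},\bs'),&\balpha_k&=\X^\top\g_k-\delta\sum_{j<k}\E[\partial_jG_k]\,\f_j,\\
\f_k&=F_k(\balpha_1,\ldots,\balpha_k,\bs),&\bbeta_k&=\X\f_k-\sum_{j\le k}\E[\partial_jF_k]\,\g_j .
\end{align*}
Then, almost surely and in $W_2$,
\[
\widehat\sP(\balpha_1,\ldots,\balpha_m,\bs)\to\sP(\alpha_1,\ldots,\alpha_m,s),\qquad
\widehat\sP(\bbeta_1,\ldots,\bbeta_m,\bs')\to\sP(\beta_1,\ldots,\beta_m,s').
\]
\end{theorem}

The correction terms here are exactly the adjoints in \eqref{eq:stein}. We use this to show that any finite computation with $\X$ converges to the same computation with $\sX$.

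Let $\bxi,\bxi_k\in\R^d$ and $\bxi_k'\in\R^n$ be standard Gaussian vectors, independent of each other and of the data. A \emph{pair} $(\f,f)$ consists of a sequence of random vectors in $\R^d$ and an element of $\cH_\theta$, or of a sequence in $\R^n$ and an element of $\cH_\eta$. Call a pair \emph{elementary} if it is obtained from $(\btheta^*,\theta^*)$, $(\bxi,\xi)$ and $(\z,z)$ in finitely many steps of two kinds:
\begin{itemize}
\item apply one Lipschitz function to both components of several pairs of the same type;
\item multiply a pair by $(\X,\sX)$ or by $(\X^\top,\sX^\top)$.
\end{itemize}

\begin{lemma}\label{lem:elementary}
For elementary pairs of the same type, $\widehat\sP(\f_1,\ldots,\f_k)\to\sP(f_1,\ldots,f_k)$ in $W_2$ almost surely.
\end{lemma}

\begin{proof}
List the multiplications in the order in which they are performed. Insert multiplications of zero so that $\sX^\top$ and $\sX$ alternate. Within this proof, call their inputs $g_1,f_1,\ldots,g_m,f_m$. These satisfy, with $\eps=0$ and Lipschitz $\tilde G_k,\tilde F_k$,
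\[
g_k=\tilde G_k(\sX f_1,\ldots,\sX f_{k-1},z)+\eps\xi_k',\qquad
f_k=\tilde F_k(\sX^\top g_1,\ldots,\sX^\top g_k,\theta^*,\xi)+\eps\xi_k,
\]
and the same equations hold in bold. The given pairs are Lipschitz functions of the products and the starting pairs. The operator $\sX$ is bounded, and so is $\|\X\|_\op$ for large $n$. Hence taking $\eps>0$ moves every quantity by $O(\eps)$ in norm, uniformly for large $n$. It is therefore enough to treat $\eps>0$.

Put $\alpha_k=\sU g_k$ and $\beta_k=\sW f_k$. We claim that
\begin{itemize}
\item $g_k-\eps\xi_k'$ is a Lipschitz function of $(\beta_j,\xi_j')_{j<k}$ and $z$;
\item $f_k-\eps\xi_k$ is a Lipschitz function of $(\alpha_j)_{j\le k}$, $(\xi_j)_{j<k}$, $\theta^*$ and $\xi$.
\end{itemize}
Proceed by induction in the order $g_1,f_1,g_2,\ldots$, and let $G_k,F_k$ be the functions representing $g_k,f_k$. Each variable contains a noise term independent of the earlier ones, so the Gram matrices obtained so far are nonsingular. By \eqref{eq:iso}, these are the covariance matrices of the $\alpha_j$ and $\beta_j$. Thus \eqref{eq:stein} applies and gives
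\[
\sX^\top g_k=\alpha_k+\delta\sum_{j<k}\E[\partial_jG_k]f_j,\qquad
\sX f_k=\beta_k+\sum_{j\le k}\E[\partial_jF_k]g_j .
\]
Substituting the first identity into $\tilde F_k$ and the second into $\tilde G_{k+1}$ continues the induction.

Now define $\balpha_k,\bbeta_k$ by the bold versions of these two identities. The same substitutions show that they are the iterates of Theorem \ref{thm:amp}, with $\bs=(\btheta^*,\bxi,\bxi_1,\ldots,\bxi_m)$ and $\bs'=(\z,\bxi_1',\ldots,\bxi_m')$. The lemma follows because Lipschitz maps preserve $W_2$ convergence.
\end{proof}

Write $\f\lto f$ if for every $\eps>0$ there is an elementary pair $(\f',f')$ such that $\|f-f'\|\le\eps$ and, almost surely, $\limsup_n\|\f-\f'\|\le\eps$. Call $f$ \emph{realizable} if $\f\lto f$ for some $\f$. Let $\cK\subset\cH_\theta$ be the closure of the linear space of realizable elements.

\begin{proposition}\label{prop:transfer}\
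\begin{enumerate}
\item[(a)] If $\f_j\lto f_j$, $j\le k$, are of the same type, then $\widehat\sP(\f_1,\ldots,\f_k)\to\sP(f_1,\ldots,f_k)$ in $W_2$ almost surely. In particular, norms and inner products converge.
\item[(b)] The relation $\lto$ is preserved by Lipschitz functions and by multiplication by $(\X,\sX)$ or $(\X^\top,\sX^\top)$.
\item[(c)] Suppose $\f_k\lto f_k$, $f_k\to f$, and $\limsup_n\|\f-\f_k\|\le\eps_k$ almost surely for constants $\eps_k\to0$. Then $\f\lto f$.
\item[(d)] Let $h:\R^k\times\R\to\R$ be Borel, with $|h(x,z)|\le C(1+|x|)$, and locally Lipschitz in $x$ uniformly in $z$. If $\g_j\lto g_j\in\cH_\eta$, then $h(\g_1,\ldots,\g_k,\z)\lto h(g_1,\ldots,g_k,z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (a)--(c) follow from Lemma \ref{lem:elementary}, the bounds on $\X$ and $\sX$, and the triangle inequality.

For (d), first let $h=h(z)$ be bounded. Approximate it in $L^2(\sP(z))$ by bounded Lipschitz functions, and apply the law of large numbers and (c).

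In general, fix $M,\eps>0$. Choose finitely many Lipschitz functions $\chi_j\ge0$, supported in small balls around points $x_j$, such that $\sum_j\chi_j\le1$ with equality on $\{|x|\le M\}$. If the balls are small enough, then $\tilde h(x,z)=\sum_j\chi_j(x)h(x_j,z)$ satisfies
\[
|h(x,z)-\tilde h(x,z)|\le\eps+C(1+|x|)\one_{|x|\ge M}.
\]
The claim holds for $\tilde h$ by the first case and (b), since multiplication is Lipschitz on bounded sets. By (a), the error is small in both components when $M$ is large and $\eps$ is small. Apply (c).
\end{proof}

\subsection{The spectral initialization}\label{subsec:spectral}

Set $w^*=\sW\theta^*=\sX\theta^*$, so that $Z$ and $T$ are bounded elements of $\cH_\eta$. Differentiation gives $\psi_\delta'(\lambda_\delta^*)=1/\delta-\E[T^2]$ and $\phi'(\lambda_\delta^*)=-\E[T^2(w^*)^2]$. Hence the condition $\psi'_\delta(\lambda^*_\delta)>0$, the equation $\psi_\delta(\lambda^*_\delta)=\phi(\lambda^*_\delta)$ and the definition of $a$ become
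\begin{equation}\label{eq:three}
\delta\E[T^2]<1,\qquad \delta\E[T(w^*)^2]=1+\delta\E[T],\qquad (1-a^2)(1-\delta\E[T^2])=a^2\delta\E[T^2(w^*)^2].
\end{equation}
The family $\{\sW u:u\perp\theta^*\}$ is independent of $(w^*,z)$. For $v=b\theta^*+u$ with $b\in\R$ and $u\perp\theta^*$, it follows that
\begin{align}
\|\sU(T\,\sW v)\|^2&=b^2\delta\E[T^2(w^*)^2]+\delta\E[T^2]\,\|u\|^2,\label{eq:Tnorm}\\
\sW^\top(T\,\sW v)&=b\,\delta\E[T(w^*)^2]\,\theta^*+\delta\E[T]\,u.\label{eq:Tadj}
\end{align}
The second identity is checked by pairing both sides with $\theta^*$ and with any $u'\perp\theta^*$.

\begin{lemma}\label{lem:picard}
Let $e\in\{a\theta^*,\xi\}$, and define $v_0=e$ and $v_{k+1}=e+\sU(T\,\sW v_k)$. Each $v_k$ is realizable, and $v_k$ converges to some $v\in\cK$ with $v=e+\sU(T\,\sW v)$.
\end{lemma}

\begin{proof}
The increments $v_{k+1}-v_k$ lie in the range of $\sU$, so they are orthogonal to $\theta^*$. By \eqref{eq:Tnorm}, their squared norms shrink by the factor $\delta\E[T^2]<1$ at each step. This proves convergence.

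Suppose that $v_k$ and $\sW v_k$ are realizable. This holds for $k=0$, since $\sW e=\sX e$. Then $g=T\,\sW v_k$ is realizable by Proposition \ref{prop:transfer}(d). By \eqref{eq:Tadj}, $\sW^\top g$ is a linear combination of $v_k$ and $\theta^*$. Hence $v_{k+1}=e+\sX^\top g-\sW^\top g$ and $\sW v_{k+1}=\sX v_{k+1}-g$ are realizable.
\end{proof}

Let $\theta^0$ be the limit for $e=a\theta^*$. With $w^0=\sW\theta^0$ and $u^\diamond=\sU(Tw^0)$, we have
\begin{equation}\label{eq:init}
\theta^0=a\theta^*+u^\diamond,\qquad \sU^\top\theta^0=Tw^0,\qquad Z\,\sX\theta^0=Z(1+T)w^0=\lambda_\delta^*\,Tw^0 .
\end{equation}
By \eqref{eq:Tnorm}, $\|u^\diamond\|^2=a^2\delta\E[T^2(w^*)^2]+\delta\E[T^2]\|u^\diamond\|^2$. So \eqref{eq:three} gives $\|u^\diamond\|^2=1-a^2$ and $\|\theta^0\|=1$.

\begin{proposition}\label{prop:init}
The spectral initialization satisfies $\btheta^0\lto\theta^0$.
\end{proposition}

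\begin{proof}
Let $\mu=\delta\psi_\delta(\lambda^*_\delta)=\lambda_\delta^*(1+\delta\E[T])$. By \eqref{eq:init}, \eqref{eq:Tadj} and \eqref{eq:three},
\[
\sX^\top(Z\,\sX\theta^0)=\lambda_\delta^*(\sU+\sW^\top)(Tw^0)
=\lambda_\delta^*\big(u^\diamond+a\,\delta\E[T(w^*)^2]\theta^*+\delta\E[T]u^\diamond\big)=\mu\theta^0 .
\]
Take $\bv_k\lto v_k$ from Lemma \ref{lem:picard}, so that $v_k\to\theta^0$. By Proposition \ref{prop:transfer}, almost surely,
\[
\lim_n\|(\M_n-\mu\I)\bv_k\|=\|\sX^\top(Z\,\sX v_k)-\mu v_k\|=:\eps_k,
\]
and $\eps_k\to0$. Since $\psi_\delta'(\lambda^*_\delta)>0$, some $\kappa\in(\tau,\lambda_\delta^*)$ has $\delta\psi_\delta(\kappa)<\mu$. Lemma \ref{lem:gap} then gives a constant $\Delta>0$ such that $\lambda_2(\M_n)\le\mu-\Delta$ for all large $n$.

Write $\bv_k=b_k\btheta^0+\br_k$ with $\br_k\perp\btheta^0$. The gap gives $\limsup_n\|\br_k\|\le\eps_k/\Delta$. As $n\to\infty$ we also have
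\[
b_k^2+\|\br_k\|^2\to\|v_k\|^2,\qquad b_k\langle\btheta^0,\btheta^*\rangle+\langle\br_k,\btheta^*\rangle\to\langle v_k,\theta^*\rangle=a>0.
\]
Since $\langle\btheta^0,\btheta^*\rangle\ge0$, the second limit shows that $b_k>0$ for large $k$ and then large $n$. The first limit now gives
\[
\limsup_n\|\btheta^0-\bv_k\|\le\big|1-\|v_k\|\big|+2\eps_k/\Delta .
\]
The right side tends to $0$, and Proposition \ref{prop:transfer}(c) applies.
\end{proof}

\subsection{Gradient descent in the limit}\label{subsec:gd}

By linearity, \eqref{eq:Rtheta} yields a variation of constants formula. For any sequences $x$ and $f$,
\begin{equation}\label{eq:duhamel}
x^{k+1}=\cA_kx+\gamma f^k\ \text{ for all }k<t
\quad\Longrightarrow\quad
x^t=R_\theta(t,\diamond)x^0+\sum_{k=0}^{t-1}R_\theta(t,k)f^k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dmft}]
Starting from $\theta^0$ in \eqref{eq:init}, run gradient descent with $\sX$ in place of $\X$:
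\begin{equation}\label{eq:opgd}
\eta^t=\sX\theta^t,\qquad \theta^{t+1}=(1-\gamma\lambda)\theta^t-\gamma\sX^\top\ell^t,\qquad
w^t:=\sW\theta^t,\qquad u^t:=-\sU\ell^t .
\end{equation}
Since $\ell$ is Lipschitz, Propositions \ref{prop:init} and \ref{prop:transfer}(b) give $\btheta^t\lto\theta^t$ and $\boldeta^t\lto\eta^t$. By Proposition \ref{prop:transfer}(a), it remains to check that \eqref{eq:opgd} solves the DMFT system.

The Gaussian processes have the required independence by construction. Their covariances are \eqref{eq:cov}, by \eqref{eq:iso} and \eqref{eq:init}. Define the responses from this trajectory by \eqref{eq:Rtheta} and \eqref{eq:reta}. We prove \eqref{eq:eta} and \eqref{eq:theta} by induction on $t$.

Suppose both hold at all times before $t$. Then \eqref{eq:duhamel} holds for $x=\theta$, with $f^k$ equal to $u^k$ plus a multiple of $\theta^*$. Since $\sU^\top f^k=-\ell^k$ and $\sU^\top\theta^0=Tw^0$,
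\[
\eta^t=w^t+\sU^\top\theta^t=w^t+R_\theta(t,\diamond)Tw^0-\sum_{k<t}R_\theta(t,k)\ell^k .
\]
This is \eqref{eq:eta}. It expresses $\ell^t$ recursively as a function of $(w^*,w^0,\ldots,w^t,z)$. This function is locally Lipschitz in the Gaussian arguments and differentiable wherever $T'$ exists. By the chain rule, its derivatives satisfy the recursions \eqref{eq:reta}, so that
\[
\frac{\partial\ell^t}{\partial w^s}=r_\eta(t,s)+\one_{s=0}\,r_\eta(t,\diamond),\qquad
\frac{\partial\ell^t}{\partial w^*}=r_\eta(t,*)+r_\eta(t,\diamond\diamond).
\]
For fixed $t$ these are bounded by a multiple of $1+|w^0|$. Hence \eqref{eq:stein} gives
\[
\sX^\top\ell^t=-u^t+\sum_{s=0}^tR_\eta(t,s)\theta^s+R_\eta(t,\diamond)\theta^0+\big(R_\eta(t,*)+R_\eta(t,\diamond\diamond)\big)\theta^* .
\]
Substituting into \eqref{eq:opgd} gives \eqref{eq:theta}.
\end{proof}

\section{Proof of fixed point system (Proposition \ref{prop:fixed})}\label{sec:fixed}

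Regard $R_\theta=(R_\theta(t,s))$ and $r_\eta=(r_\eta(t,s))$, with $t,s\in\Z_+$, as lower triangular matrices. Regard sequences as column vectors, and let $D=\diag(D_t)$. All matrix products below involve finite sums. The matrix $I+DR_\theta$ has unit diagonal, so it is invertible. The first case of \eqref{eq:reta} reads $(I+DR_\theta)r_\eta=D$, which implies $(I+DR_\theta)^{-1}=I-r_\eta R_\theta$. The four cases of \eqref{eq:reta} therefore give
\begin{equation}\label{eq:matrix}
\begin{aligned}
r_\eta&=D-r_\eta R_\theta D,& r_\eta(\cdot,*)&=B-r_\eta R_\theta B,\\
r_\eta(\cdot,\diamond)&=T\,r_\eta R_\theta(\cdot,\diamond),\qquad& r_\eta(\cdot,\diamond\diamond)&=T'w^0\,r_\eta R_\theta(\cdot,\diamond).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
By condition (1) and Assumption \ref{ass:loss}, the variables $\ell^t,D_t,B_t$ converge in $L^2$. The last two are uniformly bounded.

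\medskip\noindent\textbf{Limits at a fixed lag.}
We show that $R_\theta(t+s,t)$ and $r_\eta(t+s,t)$ converge, by induction on the lag $s$. At lag $0$ the limits are $R_\theta(0)=0$ and $r_\eta(0)=D_\infty$. Equation \eqref{eq:Rtheta} expresses $R_\theta$ at lag $s+1$ through $R_\theta$ and $R_\eta$ at lags at most $s$. Equation \eqref{eq:reta} then expresses $r_\eta$ at lag $s+1$ through $D$, $R_\theta$ at lags at most $s+1$, and $r_\eta$ at lags at most $s$. The number of terms depends only on $s$, so we can pass to the $L^2$ limit in both.

\medskip\noindent\textbf{Limits of sums.}
Let $K$ be one of the matrices $R_\theta,R_\eta,r_\eta$, with limit $K(s)$ at lag $s$. Let $x^t\to x^\infty$ in $L^2$. If $K=r_\eta$, assume also that the $x^t$ are uniformly bounded. Then
\begin{equation}\label{eq:sum}
(Kx)^t=\sum_{s=0}^tK(t,t-s)x^{t-s}\ \overset{L^2}{\longrightarrow}\ \Big(\sum_{s\ge0}K(s)\Big)x^\infty .
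\end{equation}
Indeed, each term converges, and by condition (5) its $L^2$ norm is at most $Ce^{-cs}$.

Put $q=\sum_{s\ge0}r_\eta(s)$, so that $\delta\E[q]=\delta\Gamma^\infty+R_\eta^\infty$. By \eqref{eq:sum}, the uniformly bounded sequence $R_\theta B$ converges to $R_\theta^\infty B_\infty$. Applying \eqref{eq:sum} again in \eqref{eq:matrix} gives
\begin{equation}\label{eq:rstar}
r_\eta(t,*)\overset{L^2}{\longrightarrow}r_\eta^*=(1-qR_\theta^\infty)B_\infty .
\end{equation}
Likewise, the sequence $r_\eta R_\theta(\cdot,\diamond)$ tends to $0$ in $L^2$. By \eqref{eq:matrix} and Cauchy--Schwarz, $R_\eta(t,\diamond)$ and $R_\eta(t,\diamond\diamond)$ tend to $0$. This proves conditions (3) and (4).

\medskip\noindent\textbf{The equations.}
Using \eqref{eq:sum} in \eqref{eq:theta} and \eqref{eq:eta} gives \eqref{eq:fix1}. The laws of $u^\infty$ and $(w^\infty,w^*)$ follow by taking limits in \eqref{eq:cov}, and independence is preserved under $L^2$ limits.

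The row sums $m^t=\sum_{s\in\Z_+}R_\theta(t,s)$ converge to $R_\theta^\infty$. By \eqref{eq:Rtheta} they satisfy $m^0=0$ and $m^{t+1}=\cA_tm+\gamma$. In the limit, $(\lambda+\delta\E[q])R_\theta^\infty=1$. This shows $R_\theta^\infty\ne0$ and proves \eqref{eq:fix2}.

Finally, take row sums in $(I+DR_\theta)r_\eta=D$ and apply \eqref{eq:sum} twice. We obtain $(1+D_\infty R_\theta^\infty)q=D_\infty$, and therefore
\[
(1+D_\infty R_\theta^\infty)(1-qR_\theta^\infty)=1 .
\]
So the first factor is almost surely nonzero. Solving for $q$, and substituting in \eqref{eq:rstar}, gives the two equations in \eqref{eq:fix3}.
\end{proof}

\section{Long-time analysis of DMFT system (Theorem \ref{thm:long})}\label{sec:long}

We work with the realization \eqref{eq:opgd} of the DMFT system. Section \ref{subsec:probe} expresses the responses through linearized gradient descent. Section \ref{subsec:contract} shows that the linearization contracts and concludes the proof.

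\subsection{Responses from a Gaussian test variable}\label{subsec:probe}

Define the uniformly bounded operators
\[
\Omega_t=(1-\gamma\lambda)I-\gamma\sX^\top D_t\sX\quad\text{on }\cH_\theta,
\]
where $D_t$ acts by multiplication. Fix $s\in\Z_+\cup\{\diamond\}$. If $s\in\Z_+$, let $v^0=0$. If $s=\diamond$, let $v^0$ be the solution of $v^0=\xi+\sU(T\,\sW v^0)$ from Lemma \ref{lem:picard}. In both cases set
\begin{equation}\label{eq:probe}
v^{t+1}=\Omega_tv^t+\gamma\one_{t=s}\,\xi,\qquad g^t=D_t\,\sX v^t .
\end{equation}
Let $\cF=\sigma(z,w^*,w^0,w^1,\ldots)$.

\begin{lemma}\label{lem:probe}
For every $t\ge0$ we have $R_\theta(t,s)=\langle\xi,v^t\rangle$. If $s\in\Z_+$, then also
\[
(r_\eta R_\theta)(t,s)=\E[\,g^t\cdot\sW\xi\mid\cF\,].
\]
\end{lemma}

\begin{proof}
Let $\cV$ be the orthogonal complement of $\{\theta^*,\theta^0,\theta^1,\ldots\}$ in $\cH_\theta$. By \eqref{eq:theta}, each $\theta^t$ is a multiple of $\theta^*$ plus an element of the range of $\sU$, so $\xi\in\cV$. By \eqref{eq:iso}, the Gaussian family $\sW\cV$ is independent of $\cF$. We claim that for $v\in\cV$ and bounded $\cF$-measurable $Q$,
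\begin{equation}\label{eq:free}
\sW^\top(Q\,\sW v)=\delta\E[Q]\,v,\qquad \sU(Q\,\sW v)\in\cV .
\end{equation}
For the first claim we need $\E[Q\,\sW v\,\sW f]=\E[Q]\langle v,f\rangle$ for all $f$. If $f\in\cV$, this follows from independence. If $f\perp\cV$, then $\sW f$ is $\cF$-measurable and both sides vanish. For the second claim, $\sU^\top\theta^*=0$, and $\sU^\top\theta^t=\eta^t-w^t$ is $\cF$-measurable by \eqref{eq:eta}. Both are therefore orthogonal to $Q\,\sW v$.

Put $f^k=\one_{k=s}\xi-\sU g^k$. We prove by induction that
\begin{equation}\label{eq:probe_duhamel}
v^t\in\cV\qquad\text{and}\qquad v^{k+1}=\cA_kv+\gamma f^k\ \text{ for all }k<t .
\end{equation}
For $t=0$ we need $v^0\in\cV$. This is clear for $s\in\Z_+$. For $s=\diamond$, the iterates in Lemma \ref{lem:picard} stay in $\cV$ by \eqref{eq:free} with $Q=T$.

Suppose \eqref{eq:probe_duhamel} holds up to time $t$. By \eqref{eq:duhamel},
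\begin{equation}\label{eq:vt}
v^j=R_\theta(j,\diamond)v^0+\sum_{k<j}R_\theta(j,k)f^k,\qquad j\le t.
\end{equation}
We have $\sU^\top v^0=T\,\sW v^0$ and $\sU^\top f^k=-g^k$. Hence
\[
g^j=D_j(\sW v^j+\sU^\top v^j)=D_j\Big(\sW v^j+R_\theta(j,\diamond)T\,\sW v^0-\sum_{k<j}R_\theta(j,k)g^k\Big),\qquad j\le t .
\]
This triangular system is a linear combination of the systems \eqref{eq:reta}, so its solution is
\begin{equation}\label{eq:gt}
g^t=\sum_{k=0}^tr_\eta(t,k)\,\sW v^k+r_\eta(t,\diamond)\,\sW v^0 .
\end{equation}
The coefficients are bounded and $\cF$-measurable. By \eqref{eq:free}, $\sU g^t\in\cV$ and
\[
\sW^\top g^t=\sum_{k=0}^tR_\eta(t,k)v^k+R_\eta(t,\diamond)v^0 .
\]
Therefore $v^{t+1}=(1-\gamma\lambda)v^t-\gamma\sW^\top g^t+\gamma f^t=\cA_tv+\gamma f^t$, which lies in $\cV$. This completes the induction.

Since $\xi$ is orthogonal to the range of $\sU$, we have $\langle\xi,v^0\rangle=\one_{s=\diamond}$ and $\langle\xi,f^k\rangle=\one_{k=s}$. Pairing \eqref{eq:vt} with $\xi$ gives the first identity of the lemma. For the second, multiply \eqref{eq:gt} by $\sW\xi$ and condition on $\cF$. Here $v^0=0$, and $\E[\sW v^k\,\sW\xi\mid\cF]=\langle v^k,\xi\rangle=R_\theta(k,s)$.
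\end{proof}

\begin{remark}
For a fixed matrix $\mathbf A$, the mean of $\langle\bxi,\mathbf A\bxi\rangle$ over $\bxi$ is $\Tr\mathbf A/d$, and the mean of $(\X\mathbf A\bxi)_i(\X\bxi)_i$ is $(\X\mathbf A\X^\top)_{ii}$. The two identities thus play the role of the trace and diagonal formulas obtained by cavity arguments in \cite[Section 5.2]{CS}. Here the only independence needed is that of $\sW\cV$ and $\cF$, which is exact.
\end{remark}

\subsection{Proof of long-time convergence}\label{subsec:contract}

\begin{proof}[Proof of Theorem \ref{thm:long}]
By Borel--Cantelli and Lemma \ref{lem:gap}, almost surely for all large $n$, the event in Assumption \ref{ass:benign} holds and $\|\X\|_\op\le2(1+\sqrt\delta)$. Then $c_0\I\preceq\nabla^2\cL_n\preceq L\I$ on $\cR_n$. Since $\gamma<2/L$, there is a constant $\rho\in(0,1)$ such that
\begin{equation}\label{eq:rho}
\|\I-\gamma\nabla^2\cL_n(\btheta)\|_\op\le\rho\qquad\text{for all }\btheta\in\cR_n .
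\end{equation}

\medskip\noindent\textbf{Convergence of the iterates.}
As $\cR_n$ is convex, \eqref{eq:rho} shows that the gradient step is $\rho$-Lipschitz on it. Hence
\[
\|\btheta^{t+1}-\btheta^t\|\le\rho^{t-t_0}\|\btheta^{t_0+1}-\btheta^{t_0}\|,\qquad t\ge t_0.
\]
By Proposition \ref{prop:transfer}(a), the norm on the right converges to a constant, and the same inequality holds for the $\theta^t$. So the limits $\btheta^\infty$ and $\theta^\infty$ exist, and
\[
\limsup_n\|\btheta^t-\btheta^\infty\|\le C\rho^t\ \text{ almost surely},\qquad \|\theta^t-\theta^\infty\|\le C\rho^t .
\]
Proposition \ref{prop:transfer}(c) gives $\btheta^\infty\lto\theta^\infty$, which implies the asserted $W_2$ convergence.

By \eqref{eq:opgd}, each of $\eta^t,w^t,u^t$ is the image of $\theta^t$ under a fixed Lipschitz map between Hilbert spaces. They therefore converge at the same rate. The limits $w^\infty=\sW\theta^\infty$ and $u^\infty=-\sU\ell^\infty$ are Gaussian. This proves conditions (1) and (2) of Definition \ref{def:tti}.

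\medskip\noindent\textbf{Decay of the responses.}
Suppose $\bv\lto v$. Proposition \ref{prop:transfer}(b),(d), with $h(x,z)=\partial_1\ell(x_1,x_2,z)x_3$, gives
\[
\big(\I-\gamma\nabla^2\cL_n(\btheta^t)\big)\bv\lto\Omega_tv .
\]
By \eqref{eq:rho}, convergence of norms and continuity of $\Omega_t$, we conclude that
\[
\Omega_t\cK\subset\cK\ \text{ for all }t,\qquad \|\Omega_tv\|\le\rho\|v\|\ \text{ for }v\in\cK,\ t\ge t_0 .
\]
In \eqref{eq:probe}, both $\xi$ and $v^0$ lie in $\cK$, and at most $t_0$ steps fail to contract. Thus $\|v^t\|\le C\rho^t$ for $s=\diamond$, and $\|v^t\|\le C\rho^{t-s}$ for $s\in\Z_+$ and $t>s$. Lemma \ref{lem:probe} now gives
\[
|R_\theta(t,\diamond)|\le C\rho^t,\qquad |R_\theta(t,s)|\le C\rho^{t-s}.
\]
For $t>s$, the first identity in \eqref{eq:matrix} says that $r_\eta(t,s)=-(r_\eta R_\theta)(t,s)D_s$. Since $\E[(\sW\xi)^2\mid\cF]=1$, Lemma \ref{lem:probe} and the conditional Cauchy--Schwarz inequality give
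\[
\|r_\eta(t,s)\|_{L^2}\le C\|g^t\|_{L^2}\le C\|v^t\|\le C\rho^{t-s}.
\]
So condition (5) holds and $R_\theta(t,\diamond)\to0$. Proposition \ref{prop:fixed} gives the remaining conditions and the fixed point equations.
\end{proof}

\appendix

\section{Eigenvalue bounds for sub-Gaussian designs (Lemma \ref{lem:gap})}\label{sec:gap}

We add the samples one at a time, while moving a barrier that stays above the spectrum \cite{BSS,SV}. The extra move that keeps the resolvent small is modeled on \cite{CT}.

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Fix $\tau<\kappa'<\kappa$ and $\eps>0$. Put $Z_i=\cT_s(y_i)\in[0,\tau]$ and $\chi(x)=x/(1-x/\kappa')$. Let $\bp_i$ be the projection of $\x_i$ onto $H=(\btheta^*)^\perp$, and let $\bN_i=\sum_{j\le i}Z_j\bp_j\bp_j^\top$, acting on $H$. By the min-max principle, $\lambda_2(\M_n)\le\lambda_{\max}(\bN_n)$.

\medskip\noindent\textbf{Step 1: One sample.}
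We claim that, uniformly over $i$ and over $\e\in H$ with $|\e|=1$,
\begin{equation}\label{eq:clt}
\E\big[\chi(Z_i)\,d\,(\x_i^\top\e)^2\big]\to\E[\chi(Z)].
\end{equation}
Take any sequence of such $i$ and $\e$, and put $S=\x_i^\top\btheta^*$ and $V=\sqrt d\,\x_i^\top\e$. Since $\sum_j(\theta_j^*)^4=O(d)$, we have $\nu:=\max_j|\theta_j^*|/\sqrt d\to0$. Split $S=S_1+S_2$ and $V=V_1+V_2$, where $S_1,V_1$ collect the at most $1/\nu$ coordinates with $|e_j|>\sqrt\nu$. Then $\E S_1^2\le\nu$. Since $\e\perp\btheta^*$, also $|\E S_2V_2|=|\E S_1V_1|\le\sqrt\nu$.

Pass to a subsequence along which $\E V_2^2$ and the law of $V_1$ converge. The pair $(S_2,V_2)$ satisfies Lindeberg's condition and is independent of $V_1$. Hence $(S,V)$ converges in law to a pair of independent variables, the first of which is standard Gaussian. Now $\E V^2=1$, $\E V^4\le C$, and $w\mapsto\E_z[\chi(\cT_s(\varphi(w,z)))]$ is bounded and continuous. This gives the limit in \eqref{eq:clt} along the subsequence. Every subsequence has such a further subsequence, so the claim follows.

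\medskip\noindent\textbf{Step 2: Moving the barrier.}
Start from $b_0=\kappa$. We construct $b_i>\lambda_{\max}(\bN_i)$ so that the potential $\Tr(b_i-\bN_i)^{-1}$ never increases. Its initial value is at most $d/\kappa$.

Given $b_{i-1}$, set $b=b_{i-1}+d^{-2/3}$ if $\|(b_{i-1}-\bN_{i-1})^{-1}\|_\op>d^{2/3}$, and $b=b_{i-1}$ otherwise. Each such move lowers the potential by at least $d^{2/3}/2$. There are thus at most $2d^{1/3}/\kappa$ of them, with total length at most $2d^{-1/3}/\kappa$. The matrix $\bG=(b-\bN_{i-1})^{-1}$ depends only on the first $i-1$ samples, and
\[
\|\bG\|_\op\le d^{2/3},\qquad \Tr\bG\le d/\kappa,\qquad \Tr\bG^2\le d^{5/3}/\kappa .
\]
Define
\[
Y_i=\chi(Z_i)\,\frac{d\,\bp_i^\top\bG^2\bp_i}{\Tr\bG^2},\qquad \Delta_i=\frac{(1+\eps)Y_i}{d},\qquad b_i=b+\Delta_i .
\]
Say that step $i$ succeeds if $\bp_i^\top\bG\bp_i\le1/\kappa'$ and $Y_i\le d^{1/4}$. After a failure, stop and set all later $Y_j$ to zero.

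On success, $Z_i\bp_i^\top\bG\bp_i<1$, so $b>\lambda_{\max}(\bN_i)$. By the Sherman--Morrison formula, $\bG'=(b-\bN_i)^{-1}$ satisfies
\[
\bG'=\bG+\frac{Z_i\,\bG\bp_i\bp_i^\top\bG}{1-Z_i\bp_i^\top\bG\bp_i}\succeq\bG,\qquad
\Tr\bG'\le\Tr\bG+\frac{Y_i}{d}\Tr\bG^2 .
\]
Moving from $b$ to $b_i$ lowers each eigenvalue $x$ of $\bG'$ by $\Delta_ix^2/(1+\Delta_ix)$. This amount is nondecreasing in $x$, and the ordered eigenvalues of $\bG'$ dominate those of $\bG$. Also $\Delta_i\|\bG\|_\op\le\eps$ for large $d$. Therefore
\[
\Tr(b_i-\bN_i)^{-1}\le\Tr\bG'-\frac{\Delta_i}{1+\eps}\Tr\bG^2\le\Tr\bG,
\]
as required.

\medskip\noindent\textbf{Step 3: Total displacement.}
Condition on the first $i-1$ samples, and denote the conditional probability and expectation by $\P_{i-1}$ and $\E_{i-1}$. The Hanson--Wright inequality \cite{RV} gives
\[
\P_{i-1}\Big(\bp_i^\top\bG\bp_i>\frac{\Tr\bG}{d}+x\Big)\le2\exp\Big(-c\min\Big\{\frac{d^2x^2}{\Tr\bG^2},\frac{dx}{\|\bG\|_\op}\Big\}\Big).
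\]
For $x=1/\kappa'-1/\kappa$, this is at most $2e^{-cd^{1/3}}$. Next, $Y_i$ is a convex combination of the variables $\chi(Z_i)\,d\,(\x_i^\top\e)^2$, where $\e$ runs over an orthonormal eigenbasis of $\bG$. Its conditional sub-exponential norm is therefore bounded, and \eqref{eq:clt} gives $\E_{i-1}Y_i\le\E[\chi(Z)]+o(1)$ uniformly.

It follows that some step fails with probability at most $Cne^{-cd^{1/4}}$. By Burkholder's inequality, the fourth moment of $d^{-1}\sum_i(Y_i-\E_{i-1}Y_i)$ is $O(n^{-2})$. Both bounds are summable, so almost surely
\[
\limsup_n\lambda_{\max}(\bN_n)\le\limsup_nb_n\le\kappa+(1+\eps)\,\delta\,\E[\chi(Z)].
\]
As $\eps\downarrow0$ and $\kappa'\uparrow\kappa$, the right side tends to $\delta\psi_\delta(\kappa)$.

For the bound on $\X$, run Steps 2 and 3 with $H=\R^d$, $Z_i=\tau=1$ and $\kappa=1+\sqrt\delta$. In this case \eqref{eq:clt} is an identity. We obtain $\limsup_n\|\X\|_\op^2\le\kappa+\delta\kappa/(\kappa-1)=(1+\sqrt\delta)^2$.
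\end{proof}

\end{document}
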